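# Ext groups between integral Weyl modules and $R$-polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract**

Kulkarni computed the alternating product $\chi$ of the orders of the $Ext$ groups between two integral Weyl modules for $GL_n$. Andersen and Kulkarni did so for all split reductive groups. This paper passes from $\chi$ to the individual groups, with no restriction on the root system, the weights or the prime $p$. Their $p$-parts are the cohomology, at $\delta=p$, of an explicit graded complex over $\mathbf Z[\delta]$ whose Euler characteristic is a parabolic $R$-polynomial of the affine Weyl group. A lower and an upper bound for the order of every $Ext$ group follow, and each becomes the formula for $\chi$ on taking alternating products. The lower bound is attained for large $p$ when the weights lie in a bounded number of alcoves. An example shows that the $R$-polynomials alone cannot determine the orders in general.

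## 0. *Introduction*

Let $G_{\mathbf Z}$ be a split connected reductive group scheme over $\mathbf Z$, and let $V(\lambda)$ be its Weyl module of highest weight $\lambda$. Our general reference is [Jantzen]. For distinct dominant weights the groups
$$E^i=Ext^i_{G_{\mathbf Z}}(V(\mu),V(\lambda))$$
are finite. They vanish for large $i$, and they all vanish unless $\mu<\lambda$ [CPSvdK].

Kulkarni showed that $\chi=\prod_i|E^i|^{(-1)^i}$ encodes the multiplicities in Jantzen's sum formula, and he evaluated it for $GL_n$ [Kulkarni1, Theorem 2.3]. One has $\chi=1$ unless $\lambda$ arises from $\mu$ by sliding a connected skew hook. In that case
$$\chi=(\ell/d)^{(-1)^\kappa},\tag{$*$}$$
where $\ell$ is the length of the hook, $d$ is the distance it slides, and $\kappa$ is the sum of its numbers of rows in the two positions. The extension to all $G_{\mathbf Z}$ is [AK, Corollary 4.8].

Two questions are raised in [Kulkarni1], in Remark 1.5(4) and in the last remark of that paper. The first asks for the polynomials
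$$P_p(t)=\sum_i\nu_p(|E^i|)\,t^i,$$
of which $\chi$ records only the values at $t=-1$. The second asks for a precise relation between the $E^i$ and $R$-polynomials.

The individual groups have been computed in special families. See [AB] for $Ext^1$ for $GL_2$, [Kulkarni2] for weights of $GL_n$ differing by a root, and [MS] for some groups between hooks. Over a field, see [RV] for hooks and two-row partitions, and [Parker] for the top group between regular weights. On the numerical side, [Ryom-Hansen] identifies the coefficients of the type A sum formula with derivatives of the bar involution of Fock space, and [Gruber] rewrites the sum formula in the antispherical module.

We prove two main results, valid for all $G_{\mathbf Z}$, all $\mu<\lambda$ and all primes.

(1) For every $m\ge1$ we construct a finite complex $C_m$ of graded free $\mathbf Z[\delta]$-modules from galleries of alcoves for the affine Weyl group $W_m$. Its graded Euler characteristic is a parabolic $R$-polynomial $R_m(q)$, and
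$$E^i\cong H^i\big(C_1/(\delta-1)\big),\qquad E^i\otimes\mathbf Z_{(p)}\cong H^i\big(C_p/(\delta-p)\big)\otimes\mathbf Z_{(p)}.$$
This is Theorem 2.7.

(2) Write $A\preceq B$ if $B-A$ is $1+t$ times a polynomial with nonnegative integer coefficients. This gives an inequality in every degree and an equality at $t=-1$. Theorem 3.1 states that
$$\sum_{k\ge1}Q_{p^k}(1,t)\ \preceq\ P_p(t)\ \preceq\ \sum_\gamma \nu_p(g(\gamma))\,t^{b(\gamma)+1}(1+t)^{f(\gamma)-1}.$$
Here $Q_m(q,t)$ is the Poincaré polynomial of $C_m\otimes\mathbf Q$, and $Q_m(q,-1)=R_m(q)/(1-q)$. The right side is an explicit sum over billiard trajectories. Its terms with $f(\gamma)=1$ are those of Jantzen's formula.

Thus $(*)$ and its extension in [AK] are the case $t=-1$. We also obtain an exact $q$-analogue of $(*)$ at every prime whose square does not divide the difference of the Casimir values, and the top $Ext$ group for all regular weights (3.3). We do not obtain a closed formula for $P_p(t)$ in all cases. Example 2 in 3.4 shows that none exists in terms of the polynomials $R_m$ alone.

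The proofs use the Iwahori–Whittaker form of the geometric Satake equivalence [BGMRR]. The passage from level $1$ to level $p$ is an integral counterpart of the Smith theory of Riche and Williamson [RW2], which yields a grading on the $Ext$ groups over $\mathbf F_p$. A related recursion for Soergel bimodules is in [Hazi].

Several other ideas are borrowed. The complexes $C_m$ are costalks of Rouquier complexes, in the spirit of [AR] and [LW1]. The arguments in 2.2 and 2.3 follow the treatment of antispherical categories in [RW1] and [LW2]. The recursion in 2.4 is modelled on [GJ] and [Deodhar1], and the trajectories are a variant of the folded galleries of [GL].

## 1. *Trajectories, $R$-polynomials and the complexes $C_m$*

This section is combinatorial. We fix notation (1.1), introduce trajectories (1.2), define the complexes (1.3, 1.4) and construct a homotopy on them (1.5). Fix dominant weights $\mu<\lambda$. The groups $E^i$ do not change on passing to the simply connected cover of the derived group, so we take $G_{\mathbf Z}$ semisimple and simply connected. Its weight lattice is $X$, its root system $\Phi$ and its Weyl group $W$.

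**1.1.** *Walls and galleries.* A *wall* is a hyperplane $\langle v,\alpha^\vee\rangle=n$ in $X\otimes\mathbf R$, with $\alpha>0$ and $n\in\mathbf Z$. Its *level* is $|n|$, and it is an *$m$-wall* if $m\mid n$. The reflections in the $m$-walls generate $W_m$. We do not shift its action by $\rho$. Let $A_m$ be the fundamental alcove and $l$ the length function.

Call $x\in W_m$ *dominant* if $xA_m$ lies in the dominant chamber. Let $x$ be dominant and $s$ simple. Then $xs$ fails to be dominant exactly when the wall between $xA_m$ and $xsA_m$ has level $0$. In that case $xs=s'x>x$ for a simple reflection $s'$ of $W$.

Choose $o\in A_1$ so general that the segment from $o$ to $\lambda+\rho$, with its endpoint removed, never meets two walls at once. For a given $m$, list the $m$-walls that it meets, in order:
$$\langle v,\alpha_j^\vee\rangle=n_j\qquad(1\le j\le r).$$
Let $t_j$ be the corresponding reflections. The alcoves visited are the $s_1\cdots s_jA_m$, for a reduced word $\mathbf s=(s_1,\dots,s_r)$ with product $y$.

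The point $\lambda_0=y^{-1}(\lambda+\rho)$ lies in the closure of $A_m$. Its stabilizer $W^0$ is a finite standard parabolic subgroup, and $y$ is shortest in $yW^0$. Put
$$\Omega=\{x\in W_m: x\lambda_0=\mu+\rho\}.$$
This set is either empty or a coset of $W^0$ consisting of dominant elements. In the second case let $x_0$ be its shortest element.

A subset $J\subset\{1,\dots,r\}$ defines a *gallery* of type $\mathbf s$. Start at $A_m$. At step $j$ meet the wall of type $s_j$ of the present alcove, staying put if $j\in J$ and crossing otherwise. The same terminology applies to any word. The last alcove is $t_JyA_m$, where $t_J$ is the product of the $t_j$, $j\in J$, in increasing order. We say that $J$ *ends at $\mu$* if $t_J(\lambda+\rho)=\mu+\rho$, that is, if $t_Jy\in\Omega$.

**1.2.** *Trajectories.* Let a billiard ball leave $o$ with velocity $\lambda+\rho-o$ and travel for one unit of time. Whenever it meets a wall before the time is up, it obeys these rules.

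(i) At a wall of level $0$ it is reflected. This is a *bounce*.

(ii) At a wall of positive level, approached from the side of the origin, it may pass through or be reflected. A reflection here is a *fold*.

(iii) At a wall of positive level, approached from the other side, it passes through. This is a *descent*.

Let $\Gamma$ be the finite set of trajectories that end at $\mu+\rho$. For $\gamma\in\Gamma$ let $b(\gamma)$ be the number of bounces, $f(\gamma)\ge1$ the number of folds, and $g(\gamma)$ the greatest common divisor of the levels of the folds.

Let $\Gamma_m$ consist of the $\gamma$ with $m\mid g(\gamma)$. These are reflected only in $m$-walls, so they are galleries of type $\mathbf s$. Writing $e_m(\gamma)$ for the number of descents through $m$-walls, define
$$R_m(q)=\sum_{\gamma\in\Gamma_m}(-1)^{b(\gamma)}q^{e_m(\gamma)}(q-1)^{f(\gamma)}.$$

Then $R_m=\sum_{x\in\Omega}R_{x,y}$, where $R_{x,y}$ is the corresponding sum over trajectories with last alcove $xA_m$. Inspection of the last step, with $s=s_r$, gives
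$$R_{x,y}=\begin{cases}R_{xs,ys}&\text{if }xs<x,\\ (q-1)R_{x,ys}+qR_{xs,ys}&\text{if }xs>x\text{ and }xs\text{ is dominant},\\ -R_{x,ys}&\text{if }xs\text{ is not dominant}.\end{cases}\tag{1.2.1}$$
So the $R_{x,y}$ are the parabolic $R$-polynomials of type $q$ of [Deodhar2]. This is the type studied for symmetric groups in [Brenti].

**1.3.** *The complex $C_m$.* Let $S$ be the symmetric algebra of $\mathbf Z\Phi^\vee\oplus\mathbf Z\delta$, with generators in degree $1$. Regard its elements as functions on $X\otimes\mathbf R$, with $\delta$ the constant $m$. This defines a linear action of $W_m$ on $\mathbf Z\Phi^\vee\oplus\mathbf Z\delta$, and hence on $S$. A bar denotes the homomorphism $S\to\mathbf Z[\delta]$ that kills the coroots.

Put $\beta_j=(n_j/m)\delta-\alpha_j^\vee$. Define $S$-valued functions $\eta_1,\dots,\eta_r$ on galleries by
$$\eta_j(J)=t_{J\cap\{1,\dots,j-1\}}\,\beta_j\quad\text{if }j\in J,\qquad \eta_j(J)=0\quad\text{if }j\notin J.$$

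*Definition.* For $I\subset\{1,\dots,r\}$ let $\mathcal A_I$ be the $S$-algebra of functions on $\{J:J\supset I\}$ generated by the $\eta_j$. Let $\mathcal M_I\subset\mathcal A_I$ consist of the functions that vanish on every $J$ not ending at $\mu$. Set
$$L_I=\{\bar\varphi:\varphi\in\mathcal M_I\},\qquad C_m^i=\bigoplus_{|I|=i}L_I.$$
The differential is the usual alternating sum of the restriction maps $L_I\to L_{I\cup\{j\}}$. We grade $L_I$ by polynomial degree minus $l(x_0)$. For an integer $a$ write $C_m(a)=C_m/(\delta-a)C_m$.

The complex can be computed by linear algebra. It depends only on the word $\mathbf s$ and the coset $\Omega$ in the abstract affine Weyl group. It is zero if $\Omega$ is empty, and also for large $m$, when $r=0$.

**1.4.** *Example.* Take $SL_2$ with $\lambda+\rho=3$ and $\mu+\rho=1$. For $m=1$ there are two walls, and the galleries ending at $\mu$ are $\{2\}$ and $\{1,2\}$. On these $\eta_2$ takes the values $2\delta-\alpha^\vee$ and $\alpha^\vee$. We find that $L_{\{1\}}=0$ and that $C_1$ is
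$$\langle(2\delta,0)\rangle\longrightarrow\langle(1,1),(0,\delta)\rangle\longrightarrow\mathbf Z[\delta],$$
the first map being the inclusion and the second, up to sign, the second coordinate.

For $m=2$ there is one wall, and $C_2$ is $\delta\mathbf Z[\delta]\to\mathbf Z[\delta]$. Both $C_1(1)$ and $C_2(2)$ have $H^1=\mathbf Z/2$ as their only cohomology.

**1.5.** *A homotopy.* Normalize the invariant inner product so that short roots have squared length $2$. The number
$$c=\tfrac12\big(|\lambda+\rho|^2-|\mu+\rho|^2\big)$$
is a positive integer. For partitions it is the difference of the sums of the contents.

*Lemma.* If $m\nmid c$ then $C_m=0$. If $m\mid c$ then multiplication by $(c/m)\delta$ on $C_m$ is homotopic to zero.

*Proof.* Put $v=\lambda+\rho$. For any point $z$ we have
$$|v-t_jz|^2-|v-z|^2=|\alpha_j|^2\beta_j(v)\beta_j(z).$$
Let $J$ end at $\mu$. Apply this identity for each $j\in J$, with $z=t_{J\cap\{1,\dots,j-1\}}^{-1}(0)$, and add. Since $|v-t_J^{-1}(0)|=|\mu+\rho|$, we get
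$$\sum_j a_j\,\overline{\eta_j(J)}=(c/m)\delta,\qquad\text{where } a_j=-\tfrac12|\alpha_j|^2\beta_j(v)\in\mathbf Z.$$
This proves the first assertion.

For the second it now suffices to treat multiplication by $\bar\eta_j$. For $j\notin I$, multiplication by $\eta_j$ followed by extension by zero maps $\mathcal M_{I\cup\{j\}}$ into $\mathcal M_I$. With the usual signs, these maps induce the required homotopy. ∎

Thus $C_m\otimes\mathbf Q$ has finite dimensional cohomology, and we may define
$$Q_m(q,t)=\sum_{i,j}\dim H^i(C_m\otimes\mathbf Q)_j\;q^jt^i.$$

## 2. *A formula for the groups $E^i$*

We first interpret $C_m$ geometrically (2.1–2.3) and filter it by Koszul complexes (2.4). We then identify $C_1$ with the $Ext$ complex (2.5) and compare the levels $m$ and $pm$ (2.6). The formula is stated in 2.7.

Fix a prime $p$, and a prime $p'\neq p$ not dividing $|W|$. Let $O$ be $\mathbf Z_p$ with the $p'$-th roots of unity adjoined, and put $\mathbb F=O/pO$. Finitely generated $\mathbf Z_{(p)}$-modules that become isomorphic over $O$ are isomorphic.

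Varieties are over $\overline{\mathbf F}_{p'}$, and sheaves are étale with coefficients in $O$. Functors are derived, and Tate twists are ignored. Cohomological degree $2j$ corresponds to degree $j$ in Section 1. The symbol $\langle1\rangle$ raises the latter degree by one.

**2.1.** *Bott–Samelson varieties.* Let $\check G$ be the adjoint group dual to $G$. Choose opposite Borel subgroups $B$ and $B^+$, with common torus $T$, and let $U$ be the unipotent radical of $B^+$. Let $\mathcal I\subset\check G[[t]]$ be the preimage of $B$, and $K\subset\mathcal I$ the first congruence subgroup. Let $\mathbf G_m$ act by loop rotation and put $\hat T=T\times\mathbf G_m$.

By rescaling, identify $W_m$ with the affine Weyl group of $\check G$. Identify $H^\bullet_{\hat T}(pt)$ with $S\otimes O$ so that the roots of $\mathcal I$ are the affine roots positive on $A_m$. The neutral component $Fl$ of the affine flag variety is the union of the $\mathcal I$-orbits $Y_x$, $x\in W_m$. Let $\pi:Fl\to Fl^0$ be the projection to the partial flag variety of $W^0$.

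Let $Z\to Fl$ be the Bott–Samelson variety of $\mathbf s$. Let $Z_I$ be the locus where the steps in $I$ are stationary. This is the Bott–Samelson variety of the word $\mathbf s_I$ obtained by omitting those steps. Its $\hat T$-fixed points are the galleries $J\supset I$.

The variety $Z_I$ is a tower of projective line bundles. Its equivariant cohomology is free over $S\otimes O$ and is generated by the classes of the divisors $Z_{\{j\}}$. These restrict to the fixed points as $\pm\eta_j$. Hence $H^\bullet_{\hat T}(Z_I)=\mathcal A_I\otimes O$; compare [Härterich].

Assume that $\Omega$ is not empty. Let $\xi=\pi(x_0)$, and let $F_I\subset Z_I$ be the fibre over $\xi$.

*Lemma.* The equivariant cohomology of $Z_I$ with supports in $F_I$ is $\mathcal M_I\otimes O$. The module $(\mathcal A_I/\mathcal M_I)\otimes O$ is free over $S\otimes O$.

*Proof.* The translate by $x_0$ of the big opposite cell is an open neighbourhood of $\xi$. There is therefore a cocharacter of $\hat T$, which we may take generic, for which $\xi$ is repelling. A point of $Z_I$ then flows into $F_I$ only if it lies in $F_I$.

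So $F_I$ and its complement are unions of Białynicki-Birula cells, and their equivariant Borel–Moore homology is even and free. Since $Z_I$ is smooth, we get an exact sequence
$$0\to H^\bullet_{\hat T,F_I}(Z_I)\to H^\bullet_{\hat T}(Z_I)\to H^\bullet_{\hat T}(Z_I\setminus F_I)\to0$$
with free last term. By the localization theorem that term embeds in the functions on the fixed points outside $F_I$. These are the galleries not ending at $\mu$. ∎

**2.2.** *Whittaker averaging.* Let $\mathcal L$ be the pullback of the Artin–Schreier sheaf along a nondegenerate character of $U$. For an $\mathcal I\rtimes\mathbf G_m$-equivariant complex $\mathcal F$ on $Fl$ or $Fl^0$, put
$$Av(\mathcal F)=a_!(\mathcal L\boxtimes\mathcal F),$$
where $a$ is the action map of $U$. This complex is equivariant for $\mathbf G_m$, for $K$ and for $(U,\mathcal L)$.

For a simple reflection $s$ let $\pi_s$ be the corresponding projective line fibration of $Fl$, and put $\theta_s=\pi_s^*\pi_{s*}$. The left adjoint of $\theta_s$ is $\theta_s[2]$. The functor $Av$ is a convolution on the left, while $\pi_*$, $\pi^*$ and $\theta_s$ are convolutions on the right. So $Av$ commutes with these functors and with their adjunctions.

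Let $\Theta$ be a coset of a finite standard parabolic subgroup, possibly a single element. Let $\Delta_\Theta$ be the extension by zero of the unshifted constant sheaf on $\bigcup_{x\in\Theta}Y_x$. For a word $\mathbf u$ let $\mathcal B_{\mathbf u}$ be the direct image of the constant sheaf on its Bott–Samelson variety, so that $\mathcal B_{\mathbf us}=\theta_s\mathcal B_{\mathbf u}$. Put
$$M_\Theta(\mathbf u)=Hom^\bullet_{\mathcal I\rtimes\mathbf G_m}(\Delta_\Theta,\mathcal B_{\mathbf u}),\qquad N_\Theta(\mathbf u)=Hom^\bullet_{\mathbf G_m}(Av\,\Delta_\Theta,Av\,\mathcal B_{\mathbf u}).$$
Call a gallery *clear* if it meets no wall of level $0$.

*Lemma.* Let $\Theta$ consist of dominant elements. Then $N_\Theta(\mathbf u)$ is even and free over $O[\delta]$. Its rank is the number of clear galleries of type $\mathbf u$ with last alcove in $\Theta$. The map $Av:M_\Theta(\mathbf u)\to N_\Theta(\mathbf u)$ is onto.

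*Proof.* Induct on the length of $\mathbf u$. The same induction gives the standard fact that $M_\Theta(\mathbf u)$ is even for every $\Theta$.

For a fixed word it suffices to treat $\Theta=\{x\}$. Indeed, $\Delta_\Theta$ is an iterated extension of the $\Delta_x$, and evenness breaks up the long exact sequences. So $M_\Theta$ and $N_\Theta$ have compatible filtrations with quotients $M_x$ and $N_x$, the shorter elements coming first.

For dominant $x$, the complex $Av\,\Delta_x$ is the extension by zero of a rank one local system on $UY_x\cong U\times Y_x$. If $x\ne1$, this set misses the closed subvariety $\check G/B$, which supports $Av\,\mathcal B_\emptyset$. So $N_x(\emptyset)=0$. If $x=1$, the map $Av$ is the surjection $S\otimes O\to O[\delta]$. This settles the empty word.

Now $\theta_s\Delta_x[2]$ is $\Delta_{\{x,xs\}}$ if $xs<x$, and $\Delta_{\{x,xs\}}[2]$ if $xs>x$. Suppose that $xs$ is not dominant. Then $Y_x\cup Y_{xs}$ is stable under a simple root subgroup of $U$, on which $\mathcal L$ has no cohomology. Hence $Av\,\Delta_{\{x,xs\}}=0$. Adjunction therefore gives
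$$N_x(\mathbf us)=\begin{cases}N_{\{x,xs\}}(\mathbf u)&\text{if }xs<x,\\ N_{\{x,xs\}}(\mathbf u)\langle1\rangle&\text{if }xs>x\text{ and }xs\text{ is dominant},\\ 0&\text{if }xs\text{ is not dominant}.\end{cases}\tag{2.2.1}$$
In the first two cases $M_x(\mathbf us)$ has the same description, compatibly with $Av$. The clear galleries satisfy the same recursion, and the lemma follows. ∎

**2.3.** *The modules $L_I$ as Hom groups.*

*Proposition.* There are graded isomorphisms $N_\Omega(\mathbf s_I)\cong L_I\otimes O$, compatible with the restriction maps. Each $L_I$ is graded free over $\mathbf Z[\delta]$.

*Proof.* Let $Y^0$ be the $\mathcal I$-orbit of $\xi$, an affine space of dimension $l(x_0)$. Let $\Delta^0$ be the extension by zero of its constant sheaf, so that $\Delta_\Omega=\pi^*\Delta^0$. Write $\mathcal B=\mathcal B_{\mathbf s_I}$.

The complex $\pi_*\mathcal B$ is equivariant along $Y^0$. Adjunction, purity for $\{\xi\}\subset Y^0$ and Lemma 2.1 give
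$$M_\Omega(\mathbf s_I)=Hom^\bullet(\Delta^0,\pi_*\mathcal B)=H^{\bullet+2l(x_0)}_{\hat T,F_I}(Z_I)=\mathcal M_I\otimes O.$$
Let the morphism $\psi$ correspond to the function $\varphi$. The stalk $\psi_\xi$ is an element of $H^\bullet_{\hat T}(F_I)$. For $J\in F_I$, the value $\varphi(J)$ is the restriction of $\psi_\xi$ to $J$ times the Euler class of $T_\xi Y^0$.

Restriction to $1\in U$ defines a natural map $(Av\,\mathcal F)_\xi\to\mathcal F_\xi$. It is an isomorphism for $\mathcal F=\Delta^0$. Indeed, an element $u\ne1$ of $U$ lies in $BwB$ for some $w\neq1$ in $W$. The group $B$ fixes $\xi$, so $u\xi$ lies in the orbit of $w\xi$. This orbit is not $Y^0$, because $w(\mu+\rho)\ne\mu+\rho$.

Consequently $Av\,\psi=0$ forces $\psi_\xi$ to vanish in $H^\bullet_{\mathbf G_m}(F_I)$, and then $\bar\varphi=0$. By Lemma 2.2, the map $\varphi\mapsto\bar\varphi$ induces a surjection $N_\Omega(\mathbf s_I)\to L_I\otimes O$.

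The class of a fixed point $J\in F_I$ belongs to $\mathcal M_I\otimes O$ and is supported at $J$. Its value there is, up to sign, the product of the affine roots of the walls met at the steps outside $I$. If $J$ is clear as a gallery of type $\mathbf s_I$, the bar of this product is nonzero. So the rank of $L_I$ is at least that of the free module $N_\Omega(\mathbf s_I)$, and the surjection is an isomorphism.

This holds for every $p$, so the finitely generated abelian group $L_I/\delta L_I$ is torsion free. Since $\delta$ is injective on $L_I$, a homogeneous basis of this group lifts to a basis of $L_I$. ∎

A homogeneous basis of $L_I$ consists of linearly independent integer valued functions multiplied by powers of $\delta$. Hence, for $a\ne0$, we may identify $L_I/(\delta-a)L_I$ with the group of functions obtained by substituting $\delta=a$.

**2.4.** *A filtration by Koszul complexes.* For $\gamma\in\Gamma_m$ let $K_\gamma$ be the tensor product over $O[\delta]$, with one factor for each fold, of the complexes
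$$O[\delta]\langle1\rangle\xrightarrow{\ (n/m)\delta\ }O[\delta].$$
Here $n$ is the level of the fold, and the two terms sit in cohomological degrees $0$ and $1$.

*Proposition.* In the derived category of graded $O[\delta]$-modules, $C_m\otimes O$ is an iterated extension of the complexes $K_\gamma\langle e_m(\gamma)\rangle[-b(\gamma)]$, one for each $\gamma\in\Gamma_m$.

*Proof.* Let $C_\Theta(\mathbf s)$ be the complex $\bigoplus_I N_\Theta(\mathbf s_I)$. Then $C_m\otimes O=C_\Omega(\mathbf s)$ is filtered by the $C_x(\mathbf s)$, $x\in\Omega$. We prove the corresponding statement for $C_x(\mathbf s)$, for every dominant $x$, by induction on $r$. The case $r=0$ was seen in 2.2.

Write $\mathbf s=\mathbf us$ and separate the sets $I$ according to whether they contain $r$. This exhibits $C_x(\mathbf s)[1]$ as the cone of a map
$$\varepsilon:\bigoplus_IN_x(\mathbf u_Is)\longrightarrow C_x(\mathbf u).$$
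Under adjunction, $\varepsilon$ is composition with the unit $\Delta_x\to\pi_s^!\pi_{s!}\Delta_x$. We go through the cases of (2.2.1).

*Case 1.* Suppose $xs<x$. The unit is the inclusion $\Delta_x\to\Delta_{\{x,xs\}}$ of the open part. So $\varepsilon$ is onto with kernel $C_{xs}(\mathbf u)$, and $C_x(\mathbf s)\simeq C_{xs}(\mathbf u)$. This accounts for a last step that crosses away from the origin.

*Case 2.* Suppose $xs>x$ is dominant. The source of $\varepsilon$ has the subcomplex $C_x(\mathbf u)\langle1\rangle$, with quotient $C_{xs}(\mathbf u)\langle1\rangle$. The unit is the Gysin map of the divisor $Y_x\subset Y_x\cup Y_{xs}$.

On the subcomplex, $\varepsilon$ is therefore multiplication by the Euler class of the normal bundle. This class specializes to $\pm(n/m)\delta$, where $n$ is the level of the wall between $xA_m$ and $xsA_m$. So $C_x(\mathbf s)$ is an extension of $C_{xs}(\mathbf u)\langle1\rangle$ by the tensor product of $C_x(\mathbf u)$ with the two-term complex above. These account for a descent and a fold respectively.

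*Case 3.* Suppose $xs$ is not dominant. The source of $\varepsilon$ is zero, so $C_x(\mathbf s)=C_x(\mathbf u)[-1]$. This accounts for a bounce. ∎

**2.5.** *Level one.* Take $m=1$. Then $Fl^0$ is a component of the affine Grassmannian $Gr$ of $\check G$, and $\xi=t^{\mu+\rho}$.

Let $D_{IW}$ be the full subcategory of complexes on $Gr$ that are equivariant for $UK$ with respect to $\mathcal L$. Loop rotation equivariance is not imposed. The orbits supporting such sheaves are those of the points $t^{\nu+\rho}$ with $\nu$ dominant. They have dimension $D(\nu)=\langle\nu+\rho,2\rho^\vee\rangle$. Let $\Delta_\nu^{IW}$ and $\nabla_\nu^{IW}$ be the corresponding standard and costandard perverse sheaves. We use two known results.

(S1) [MV], [BGMRR, Theorem 3.9]. With coefficients in $O$ or $\mathbb F$, the perverse objects of $D_{IW}$ form a category equivalent to the finitely generated representations of $G$ over that ring. The objects $\Delta^{IW}_\nu$ and $\nabla_\nu^{IW}$ correspond to the Weyl and dual Weyl modules of highest weight $\nu$.

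(S2) [BGMRR, Section 4], [JMW]. With coefficients in $\mathbb F$, an object of $D_{IW}$ whose $*$- and $!$-restrictions to all orbits are even is a direct sum of shifts of tilting perverse sheaves.

Higher morphisms from standard to costandard objects vanish both in $D_{IW}$ and for $G$ [CPSvdK]. Weyl modules are built from dual Weyl modules by finitely many cones [Kulkarni1, proof of Proposition 1.1]. So (S1) gives
$$Hom^i(\Delta^{IW}_\mu,\Delta_\lambda^{IW})=E^i\otimes O.$$

*Proposition.* $C_1\otimes O$ is homotopy equivalent to $\bar C\otimes_OO[\delta]$, where $\bar C$ is a complex of free $O$-modules with $H^i(\bar C)\cong E^i\otimes O$.

*Proof.* Put $h=(D(\lambda)-D(\mu))/2$.

*Step 1.* (A spectral sequence.) The complement in $Z$ of the divisors $Z_{\{j\}}$ maps isomorphically onto the $\mathcal I$-orbit of $t^{\lambda+\rho}$. The extension by zero of its constant sheaf is resolved by the constant sheaves on the $Z_I$.

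Push this resolution to $Gr$ and apply $Av$. The resolved object becomes $\Delta_\lambda^{IW}[-D(\lambda)]$, and likewise $Av\,\Delta^0=\Delta^{IW}_\mu[-D(\mu)]$. By freeness, forgetting loop rotation equivariance reduces $N_\Omega(\mathbf s_I)$ modulo $\delta$.

We obtain a spectral sequence whose first page has, in position $(i,2j)$, the degree $j$ part of $C_1^i(0)\otimes O$. The odd rows are zero. This position contributes to $E^{i+2j-2h}\otimes O$.

*Step 2.* (Stalks.) Use coefficients in $\mathbb F$ in this step and the next. Let $\mathcal G$ be a complex on $Fl$ that is equivariant for $K$ and $(U,\mathcal L)$, and let $z$ be dominant.

If $zs$ is not dominant, a simple root subgroup of $U$ fixes $\pi_s(z)$, so $(\theta_s\mathcal G)_z=0$. Otherwise write $\{z,zs\}=\{z^-<z^+\}$. The line $\pi_s^{-1}\pi_s(z)$ consists of $z^-$ and an affine line in the $K$-orbit $Y_{z^+}$. This gives a triangle
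$$\mathcal G_{z^+}[-2]\to(\theta_s\mathcal G)_z\to\mathcal G_{z^-}.$$
By induction, the stalks of $\mathcal G_I=Av\,\mathcal B_{\mathbf s_I}$ at dominant points are even. For these complexes the triangles therefore give short exact sequences.

Let $\Sigma_z(\mathbf s)$ be the complex $\bigoplus_IH^\bullet((\mathcal G_I)_z)$. We claim that it is acyclic for $z\ne y$, and that for $z=y$ its cohomology is $\mathbb F$ in bidegree $(0,0)$. This is clear for $r=0$.

For $\mathbf s=\mathbf us$, the complex $\Sigma_z(\mathbf s)[1]$ is the cone of a map $\Sigma'\to\Sigma_z(\mathbf u)$. Here $\Sigma'$ is either zero or an extension of $\Sigma_{z^-}(\mathbf u)$ by a shift of $\Sigma_{z^+}(\mathbf u)$. If $z\notin\{y,ys\}$, all these complexes are acyclic by induction.

If $z\in\{y,ys\}$, then $\Sigma'\to\Sigma_{ys}(\mathbf u)$ is a quasi-isomorphism, because $\Sigma_y(\mathbf u)$ is acyclic. For $z=ys$ this is the map whose cone we take. For $z=y$ we get $\Sigma_y(\mathbf s)\simeq\Sigma'\simeq\mathbb F$. The claim follows.

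The fibre of $\pi$ over $t^{\nu+\rho}$, for dominant $\nu$, is paved by its intersections with $K$-orbits $Y_z$ with $z$ dominant. So the stalks of $\pi_*\mathcal G_I$ are even. Recall that $y$ is shortest in its coset. The complex formed by these stalks at $t^{\nu+\rho}$ is thus acyclic for $\nu\ne\lambda$, and has cohomology only in bidegree $(0,0)$ for $\nu=\lambda$.

*Step 3.* (Concentration in one degree.) By Lemma 2.2, the $!$-restrictions of $\pi_*\mathcal G_I$ to the orbits are also even. By (S2),
$$\pi_*\mathcal G_I=\bigoplus_n\mathcal T_{I,n}[-n]$$
with $\mathcal T_{I,n}$ tilting. Tilting objects have no morphisms of nonzero degree between them. So the restriction maps respect this decomposition, and we get a complex $\mathcal T_{\bullet,n}$ for each $n$.

The stalk of $\mathcal T_{I,n}[-n]$ at $t^{\nu+\rho}$ lies in degree $n-D(\nu)$ and is dual to $Hom(\mathcal T_{I,n},\nabla_\nu^{IW})$. Let $n\ne D(\lambda)$. By Step 2, the complex $Hom(\mathcal T_{\bullet,n},\nabla_\nu^{IW})$ is acyclic for all $\nu$. Hence $\mathcal T_{\bullet,n}$ is zero in the derived category, and $Hom(\Delta^{IW}_\mu,\mathcal T_{\bullet,n})$ is acyclic.

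This last complex is the part of $C_1(0)\otimes\mathbb F$ of degree $(n-D(\mu))/2$. So the cohomology of $C_1(0)\otimes\mathbb F$ lies entirely in degree $h$.

*Step 4.* (Conclusion.) Split off contractible summands from $C_1\otimes O$ until the differential vanishes modulo $(p,\delta)$. By Step 3, what remains is freely generated in degree $h$. Its differential therefore has entries in $O$, and it has the form $\bar C\otimes_O O[\delta]$.

The second page of the spectral sequence in Step 1 is then the single row $2h$, with entries $H^i(\bar C)$. Hence $H^i(\bar C)\cong E^i\otimes O$. ∎

**2.6.** *Raising the level.*

*Proposition.* For every $m\ge1$, the complexes $C_m(1)\otimes O$ and $C_{pm}(p)\otimes O$ are homotopy equivalent.

*Proof.* Let $S'$ be the localization of $S\otimes O$ at the maximal ideal $\mathfrak m$ generated by $p$, $\delta-1$ and the coroots. Divide the galleries of level $m$ into classes according to the residue of the vector $(\eta_j(J))_j$ modulo $\mathfrak m$.

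If two galleries lie in different classes, the kernels of evaluation at them are comaximal in $\mathcal A_\emptyset\otimes S'$. By the Chinese remainder theorem, the characteristic function of each class lies in this algebra. These idempotents split $\bigoplus_I\mathcal M_I\otimes S'$ into subcomplexes. They also split its image $C_m(1)\otimes O$ under the map $S'\to O$ that kills the coroots and sends $\delta$ to $1$.

Consider a class on which some $\eta_j$ has nonzero residue. All its members contain $j$. On the corresponding summand, restriction from $I$ to $I\cup\{j\}$ is an isomorphism for every $I$ not containing $j$. So that summand is contractible.

It remains to consider the class on which all residues vanish. Put $\Pi=\{j:pm\mid n_j\}$. The $t_j$ with $j\in\Pi$ lie in $W_{pm}$, which preserves the coefficient of $\delta$ modulo $p$ in any affine root. So every subset of $\Pi$ is in this class. If $J\not\subset\Pi$ and $j$ is the least element of $J\setminus\Pi$, then $\eta_j(J)$ has nonzero residue for the same reason. The class therefore consists exactly of the subsets of $\Pi$, which are the galleries of level $pm$.

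On this class $\eta_j=0$ for $j\notin\Pi$. The other $\eta_j$ are the functions of level $pm$, transported by the injection $S\to S'$ that fixes the coroots and sends $\delta$ to $p\delta$. So the summand of $\mathcal A_I\otimes S'$ is the base change of the algebra $\mathcal A_I$ of level $pm$.

The same holds for $\mathcal M_I$. Indeed, by Lemma 2.1 the module $\mathcal M_I\otimes O$ of level $pm$ has a free complement. This complement embeds in the functions on the galleries not ending at $\mu$, and it still does so after an injective base change of domains.

The composite $S\to S'\to O$ sends $\delta$ to $p$. So the remaining summand is $C_{pm}(p)\otimes O$. ∎

**2.7.** *The formula.*

*Theorem.* Let $\mu<\lambda$ be dominant weights of a split connected reductive group over $\mathbf Z$.

(1) Each $C_m$ is a finite complex of graded free $\mathbf Z[\delta]$-modules. The alternating sum of their graded ranks is $R_m(q)$. Consequently $Q_m(q,-1)=R_m(q)/(1-q)$.

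(2) $E^i\cong H^i(C_1(1))$ for all $i$.

(3) For every prime $p$ and all $i$, $\;E^i\otimes\mathbf Z_{(p)}\cong H^i(C_p(p))\otimes\mathbf Z_{(p)}$.

*Proof.* Part (1) follows from Propositions 2.3 and 2.4, since each fold contributes a factor $q-1$ to the Euler characteristic of $K_\gamma$. Proposition 2.5, applied at every prime, gives (2). Proposition 2.6 with $m=1$ then gives (3). ∎

## 3. *The sum formula degree by degree*

We now bound the orders of the $E^i$ (3.1) and recover the known formulas for $\chi$ (3.2). Cases with an exact answer are collected in 3.3, and examples in 3.4. Write $E^i_{(p)}=E^i\otimes\mathbf Z_{(p)}$.

**3.1.** *The two bounds.*

*Theorem.* For every prime $p$,
$$\sum_{k\ge1}Q_{p^k}(1,t)\ \preceq\ P_p(t)\ \preceq\ \sum_{\gamma\in\Gamma}\nu_p(g(\gamma))\,t^{b(\gamma)+1}(1+t)^{f(\gamma)-1}.$$
More precisely, let $u_{k,i}$ be the length of the kernel of $\delta-p$ on $H^i(C_{p^k})\otimes\mathbf Z_{(p)}$. Then
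$$P_p(t)=\sum_{k\ge1}\Big(Q_{p^k}(1,t)+(1+t)\sum_{i\ge0}u_{k,i+1}\,t^i\Big).$$

*Proof.* *Step 1.* (The upper bound.) Specialize Proposition 2.4 at $m=p$ and $\delta=p$. Then $K_\gamma$ becomes the Koszul complex on the levels of the folds. A change of basis turns it into the Koszul complex on $(g,0,\dots,0)$, where $g=g(\gamma)$. So its $i$-th cohomology is $(O/g)^{\binom{f-1}{i-1}}$, where $f=f(\gamma)$.

In a triangle of complexes with cohomology of finite length, the length polynomial of the middle term is $\preceq$ the sum of the other two. The upper bound now follows from Theorem 2.7(3). The trajectories outside $\Gamma_p$ contribute zero.

*Step 2.* (Comparing two specializations.) Put $m=p^k$ and $\mathsf H^i=H^i(C_m)\otimes\mathbf Z_{(p)}$. For $a\in\{1,p\}$ there is an exact sequence
$$0\to\mathsf H^i/(\delta-a)\to H^i(C_m(a))\otimes\mathbf Z_{(p)}\to\ker\big(\delta-a\mid\mathsf H^{i+1}\big)\to0.\tag{3.1.1}$$
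For $a=1$ the kernel vanishes, because $\mathsf H^{i+1}$ is graded.

By Lemma 1.5, $\mathsf H^i$ is a finitely generated graded torsion module over $\mathbf Z_{(p)}[\delta]$. So it has a finite filtration whose factors are shifts of
$$\mathbf Z_{(p)}[\delta]/(\delta),\qquad\mathbf F_p[\delta],\qquad\mathbf F_p[\delta]/(\delta).$$
Let $h_a$ be the length of the cokernel of $\delta-a$ minus the length of its kernel. This is additive in exact sequences. On the three modules above, $h_p$ takes the values $1,1,0$, and $h_1$ takes the values $0,1,0$. The dimension after tensoring with $\mathbf Q$ takes the values $1,0,0$. Therefore
$$h_p(\mathsf H^i)=h_1(\mathsf H^i)+\dim(\mathsf H^i\otimes\mathbf Q).$$
With lengths taken at $p$, the sequence (3.1.1) now gives
$$\operatorname{length}H^i(C_m(p))=\operatorname{length}H^i(C_m(1))+\dim H^i(C_m\otimes\mathbf Q)+u_{k,i}+u_{k,i+1}.$$
Also $u_{k,0}=0$, since $\mathsf H^0$ lies in a free module.

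*Step 3.* (Summing over the levels.) By Proposition 2.6, the first term on the right is the length of $H^i(C_{pm}(p))$. Sum over $k\ge1$. The sum telescopes, since $C_{p^k}=0$ for large $k$. Theorem 2.7(3) then gives the stated identity, and with it the lower bound. ∎

**3.2.** *The numerator and denominator of $\chi$.* Let $a_m^+$ be the sum of the positive coefficients of $R_m(q)/(1-q)$. Let $a_m^-$ be the sum of the absolute values of its negative coefficients.

*Corollary.* (1) The order of $E^i$ divides $\displaystyle\prod_{\gamma\in\Gamma}g(\gamma)^{\binom{f(\gamma)-1}{\,i-b(\gamma)-1\,}}$.

(2) There is a positive integer $u$ such that
$$\prod_{i\text{ even}}|E^i|=u\prod_{p}\prod_{k\ge1}p^{\,a^+_{p^k}},\qquad\prod_{i\text{ odd}}|E^i|=u\prod_{p}\prod_{k\ge1}p^{\,a^-_{p^k}}.$$
In particular, some $E^i$ has $p$-torsion as soon as some $R_{p^k}$ is nonzero.

*Proof.* Part (1) is the upper bound read in degree $i$. By Theorem 2.7(1), the even and odd cohomology of $C_m\otimes\mathbf Q$ have dimensions exceeding $a_m^+$ and $a_m^-$ by the same nonnegative amount. A multiple of $1+t$ contributes equally to even and odd degrees. So (2) follows from the lower bound. ∎

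*Remark.* Set $t=-1$ in the upper bound. Only the trajectories with one fold survive. Such a trajectory is determined by a wall $\langle v,\alpha^\vee\rangle=n$ with $0<n<\langle\lambda+\rho,\alpha^\vee\rangle$.

Let $t_{\alpha,n}$ be the reflection in this wall. The trajectory ends at $\mu+\rho$ exactly when $t_{\alpha,n}(\lambda+\rho)=w(\mu+\rho)$ for some $w\in W$, and it then has $l(w)$ bounces. So
$$\chi=\prod_{(\alpha,n,w)}n^{(-1)^{l(w)+1}}.$$
This is the formula of [AK].

For $GL_n$, such a wall exists exactly when $\mu+\rho$ is obtained from $\lambda+\rho$ by replacing two entries $a>a'$ by $a-\ell>a'+\ell$, with $\ell>0$, and reordering. This is the condition of differing by connected skew hooks. There are then two walls, of levels $d=a-a'-\ell$ and $\ell$. The first has $l(w)=\kappa-2$, and for the second $l(w)$ has the opposite parity. This gives $(*)$.

**3.3.** *Cases with an exact answer.*

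*Theorem.* (1) Suppose $p^2\nmid c$. Then $E^i_{(p)}$ is killed by $p$ and is isomorphic to the graded vector space $H^i(C_p\otimes\mathbf F_p)$. With this grading,
$$\sum_{i,j}(-1)^i\dim\big(E^i_{(p)}\big)_j\;q^j=\frac{R_p(q)}{1-q}.$$

(2) Given $\Phi$ and a number $N$, there is a $p_0$ with the following property. If $p\ge p_0$ and $\langle\lambda+\rho,\alpha^\vee\rangle\le Np$ for all $\alpha>0$, then all $E^i_{(p)}$ are killed by $p$, and $P_p(t)=Q_p(1,t)$.

(3) Suppose $\lambda+\rho$ lies on no $p$-wall, and that at level $p$ we have $\Omega=\{x\}$ with $x<y$. Put $D=l(y)-l(x)$. Exactly one $\gamma_0\in\Gamma_p$ has $e_p(\gamma_0)=0$. One has
$$E^D_{(p)}\cong\mathbf Z_{(p)}/g(\gamma_0),\qquad E^i_{(p)}=0\ \text{ for }i>D.$$

(4) If $\Gamma_p$ has a single element $\gamma$, then $E^i_{(p)}$ is a direct sum of $\binom{f(\gamma)-1}{i-b(\gamma)-1}$ copies of $\mathbf Z_{(p)}/g(\gamma)$.

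*Proof.* (1) By Lemma 1.5, $\delta$ is homotopic to zero on $C_p\otimes\mathbf Z_{(p)}$. So $p$ kills the cohomology of $C_p(p)\otimes\mathbf Z_{(p)}$. Since $\delta$ kills every $\mathsf H^i$, the sequence (3.1.1) for $a=p$ has the same outer terms as the universal coefficient sequence for $C_p\otimes\mathbf F_p$. The middle terms therefore have the same dimension. The Euler characteristic is given by Theorem 2.7(1).

(2) The length $r$ is bounded, so only finitely many complexes $C_p$ occur as $p$, $\lambda$ and $\mu$ vary. By Lemma 1.5, on each of them $a\delta$ is homotopic to zero for some integer $a\neq0$. After inverting $a$, its cohomology is finitely generated over $\mathbf Z[1/a]$.

Choose $p_0$ larger than these integers and than the finitely many torsion primes that occur. For $p\ge p_0$, each $\mathsf H^i$ is free over $\mathbf Z_{(p)}$ and killed by $\delta$. Now use (3.1.1).

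(3) Counting steps gives $f+b+2e_p=D$ for every trajectory in $\Gamma_p$. So each one with $e_p=0$ contributes $(-1)^D$ to $R_{x,y}(0)$, and the others contribute zero. On the other hand, (1.2.1) and the lifting property of the Bruhat order give $R_{x,y}(0)=(-1)^D$. This proves that $\gamma_0$ exists and is unique.

In Proposition 2.4, specialized at $\delta=p$, the complex of $\gamma_0$ has top cohomology $O/g(\gamma_0)$ in degree $D$. The other complexes lie in degrees at most $D-2$. The assertion follows.

(4) This is immediate from Proposition 2.4 and Step 1 of the proof of Theorem 3.1. ∎

Reduction modulo $p$ in (3) recovers the one-dimensional top $Ext$ group of [Parker]. The case $D=1$ covers neighbouring weights, treated by Andersen and, for $GL_n$, by Kulkarni; see [Kulkarni2].

**3.4.** *Examples.*

*Example 1.* (Groups that $\chi$ does not see.) For $GL_3$ take $\lambda=(6,3,0)$ and $\mu=(5,2,2)$. These do not differ by connected skew hooks, so $\chi=1$. Since $c=9$, only the prime $3$ can occur.

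In the basis of fundamental weights, $\lambda+\rho=(4,4)$ and $\mu+\rho=(4,1)$. The segment crosses the upper wall of $A_3$ and then the three $3$-walls through $(3,3)$. A fold at the first wall forces three bounces and leads to $(1,1)$.

Among the other trajectories of level $3$, exactly one ends at $(4,1)$. It has two folds, no bounce, and $g=3$. By Theorem 3.3(4), $E^1\cong E^2\cong\mathbf Z/3$, and the other groups vanish.

*Example 2.* (The $R$-polynomials do not determine the orders.) Let $p$ be any prime. For $SL_2\times SL_2$ take
$$\lambda+\rho=(p+1,\;p^2+p),\qquad\mu+\rho=(p-1,\;p^2-p).$$
Trajectories for the product are pairs of trajectories for the factors, so $R_m$ is multiplicative.

In the first factor $\Gamma_{p^k}$ is empty for $k\ge2$. In the second factor $\Gamma_p$ has two elements. One folds at level $p^2$. The other folds at level $p$ and then bounces. Their contributions to $R_p$ are $q-1$ and $1-q$. Hence for the product $R_{p^k}=0$ for all $k\ge1$, just as for a pair of weights with no $p$-torsion.

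However, $\chi$ has $p$-adic valuation $-1$ for each factor. Both factors therefore have $p$-torsion in their $Ext$ groups, and by the Künneth formula so does the product. So $P_p(t)$ is not a function of the polynomials $R_{p^k}$.

The lower bound in Theorem 3.1 is strict here. Indeed, $C_{p^k}=0$ for $k\ge2$, and $C_p$ is the tensor product of the complexes of the two factors. The second of these is the level one complex for the $SL_2$ pair $\lambda+\rho=p+1$, $\mu+\rho=p-1$. It is rationally acyclic by Proposition 2.5. So every $Q_{p^k}$ vanishes, while $P_p\neq0$.

*Remark.* The polynomial $Q_m(q,t)$ is computable from the affine Weyl group, and $R_m$ determines its value at $t=-1$. We do not have a closed formula for the whole of it. For Verma modules, the guess in [GJ] that the dimensions of the $Ext$ groups can be read from the coefficients of the $R$-polynomials is false [Boe]. We do not expect such a rule here either.
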